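\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Generalized second law for interacting holographic dark energy on the quantum apparent horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the thermodynamics of an FRW universe with any spatial curvature, containing interacting dark components and quantized Maxwell radiation. The radiation carries its entanglement entropy, and its backreaction and trace anomaly are kept without expanding in $G$. No component is assumed to be in equilibrium with the horizon. For a class of Gaussian states that includes blackbody radiation, we prove a four-dimensional quantum null energy condition with a term quadratic in the entropy flux. It implies restricted quantum focusing for round spheres whenever an explicit number of entropy-carrying channels is below about $A/G$. For radiation this means a temperature below the Planck temperature, up to a logarithmic factor. In this regime each past light cone contains at most one quantum apparent horizon. The horizon obeys an exact first law, and its generalized entropy strictly increases. This proves, for these universes, the generalized second law conjectured by Bousso and Engelhardt.

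\textbf{Keywords}: holographic dark energy, generalized second law, quantum focusing.
\end{abstract}
\maketitle

\section{Introduction}

Supernova observations show that the expansion of the universe is accelerating \cite{sn}. One candidate for the cause is holographic dark energy (HDE), whose density is fixed by an infrared length \cite{hde}. If it exchanges energy with dark matter, this length can be the Hubble radius \cite{pz} or, in a curved universe, the apparent horizon radius $R_A$ \cite{sheykhi}.

The apparent horizon is also a thermodynamic boundary, since the Clausius relation on it reproduces the Friedmann equation \cite{ck}. Liu, Hu and Deng \cite{lhd} studied interacting HDE on this horizon and obtained the generalized second law (GSL). They gave both dark components the horizon temperature $1/2\pi R_A$ and let both effective equations of state tend to $-1$. The limit can be avoided \cite{sheykhi,jss}. The equal-temperature hypothesis remains in use \cite{alam}, although it has been criticized \cite{tb} and cannot hold for radiation \cite{mp}.

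A quantum formulation needs no such hypothesis. Wall proved the GSL for quantum fields perturbing a stationary causal horizon \cite{wall}. For cosmology, Bousso and Engelhardt \cite{be} replaced the apparent horizon by the surface on which the generalized entropy is stationary along a light cone. They conjectured that the entropy increases along this quantum apparent horizon, or Q-screen, and derived this from the quantum focusing conjecture \cite{qfc}. Unrestricted focusing has now been found to fail on brane worlds \cite{st}, but its restricted form \cite{rqfc} is enough for the GSL. To our knowledge, restricted focusing has been proved only on holographic brane worlds \cite{rqfc}, in two-dimensional dilaton gravity \cite{amm,fr}, and perturbatively around Killing horizons \cite{cf}; see \cite{flr} for a recent account. In four dimensions and at finite $G$ it does not follow from the quantum null energy condition (QNEC). The QNEC leaves over a term of the wrong sign, quadratic in the entropy flux \cite{bd,fr}. A strengthened QNEC with such a term was put forward as a speculation in \cite{fr}.

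In this work we prove an inequality of this kind for Maxwell radiation in an FRW universe, and deduce restricted focusing and the GSL. We apply Wall's two-dimensional conformal QNEC \cite{wall2} to the partial waves on a light cone. There are infinitely many of them, so by itself this gives no quadratic term. The main step is to show, at every radius, that a controlled finite number of partial waves carries most of the entropy flux.

Section II describes the model and its generalized entropy. Section III proves the strengthened QNEC. The first law is obtained in section IV and the GSL in section V. Section VI gives the conclusion and the limits of the result. We set $\hbar=k_B=1$ and the speed of light to one.

\section{Interacting holographic dark energy with quantum radiation}

We write the metric as
\begin{equation}
ds^2=a^2\left[-d\eta^2+d\chi^2+r(\chi)^2d\Omega^2\right],
\end{equation}
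where $r=\sinh\chi,\ \chi,\ \sin\chi$ for $k=-1,0,1$. For $k=1$ we stay in the observer's hemisphere $\chi<\pi/2$, so that $r_\chi=dr/d\chi$ is always positive. A sphere has radius $R=ar$ and area $A=4\pi R^2$. The apparent horizon has $R_A^{-2}=H^2+k/a^2$.

The dark components satisfy
\begin{equation}
\dot\rho_d+3H(\rho_d+p_d)=-Q,\qquad \dot\rho_m+3H\rho_m=Q ,
\end{equation}
with a dot denoting the cosmic time derivative. For HDE, $\rho_d=3c^2M_{pl}^2R_A^{-2}$. Our argument uses neither this form nor the form of $Q$, but only
\begin{equation}\label{nec}
h_d\equiv\rho_m+\rho_d+p_d\ge0 .
\end{equation}
For the constant-ratio solutions of \cite{lhd} this reads $Q\le3H\rho_m$. The limit taken there is $h_d/\rho_d\to0$.

We add $N$ free Maxwell fields. By conformal invariance they can be quantized in the static metric $ds^2/a^2$. Their state is obtained by shifting the conformal vacuum by a classical solution $F_{\mu\nu}$ and averaging over $F_{\mu\nu}$. We take $F_{\mu\nu}$ to be a nonzero centered Gaussian field whose law is stationary, homogeneous and isotropic. Its energy density $\rho_r$ scales as $a^{-4}$, and we put $h_r=4\rho_r/3$. Let $\langle p^q\rangle$ be the moments of its normalized energy spectrum in the comoving frequency $p$. We assume that there is a constant $\kappa\ge|k|$ with
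\begin{equation}\label{mom}
\langle p^q\rangle\le(q\kappa)^q,\qquad q=1,2,\dots
\end{equation}
Any spectrum with an exponential tail has this property. Blackbody radiation is included at every temperature $T$ for $k=0,1$. For $k=-1$ it is included when $T$ exceeds the vacuum temperature $1/2\pi a$. For $k=0$ one has $\langle p^q\rangle\le(aT)^q(q+3)!/6$, so $\kappa=4aT$ will do.

The vacuum contributes the anomalous energy density $3\alpha/(8\pi^2R_A^4)$, with $\alpha=31N/180$. As usual, the curvature-squared coupling is chosen to remove higher derivatives of the metric \cite{anom}. The semiclassical Friedmann equation is then
\begin{equation}\label{fried}
\frac1{R_A^2}-\frac{\alpha G}{\pi R_A^4}=\frac{8\pi G}{3}(\rho_m+\rho_d+\rho_r).
\end{equation}
Put $\delta=2\alpha G/\pi R^2$, and let $\delta_A$ be its value at $R=R_A$. We consider expanding solutions of positive total density on the branch $\delta_A<1$, which contains the classical limit. Differentiating (\ref{fried}) gives
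\begin{equation}\label{hdot}
\frac{k}{a^2}-\dot H=\frac{4\pi G(h_r+h_d)}{1-\delta_A}.
\end{equation}

The past light cones of the observer at $\chi=0$ are labelled by $v=\eta+\chi$. Along each cone we use the coordinate $u=-r_\chi/r$, which increases outward from $-\infty$ at the tip. A prime denotes the derivative at fixed $v$,
\begin{equation}
\frac{d}{du}=r^2(\partial_\chi-\partial_\eta).
\end{equation}
The generalized entropy of a sphere is
\begin{equation}\label{S}
S=S_0+s,\qquad S_0=\frac{\pi R^2}{G}-4\alpha\ln R,\qquad s=s_r+s_d .
\end{equation}
Up to a constant, $S_0$ is the area term together with the vacuum entanglement of a round sphere \cite{anom,ctt}, edge modes included \cite{dw}. The term $s_r$ is the vacuum-subtracted entanglement entropy of the radiation inside the sphere. It is defined by \cite{casini}
\begin{equation}
s_r=K-S_{\rm rel},
\end{equation}
where $K$ is the vacuum-subtracted modular energy and $S_{\rm rel}$ is the entropy relative to the vacuum. By stationarity these three quantities depend only on $u$.

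The dark components have a comoving entropy density $\sigma(\eta)$, and we count the entropy that crosses the cone,
\begin{equation}\label{sd}
s_d=4\pi\int_0^\chi\sigma(v-\chi_1)\,r(\chi_1)^2d\chi_1 .
\end{equation}
We assume the ordinary second law $\sigma_\eta\ge0$, and that either $\sigma\equiv0$ or $\sigma>0$. In the latter case $T_d=a^3h_d/\sigma$ denotes the enthalpy per unit entropy. The functions $a$ and $\sigma$ are taken to be smooth.

A sphere is \emph{quantum marginal} if $S'=0$, and such spheres make up the quantum apparent horizon. When $s$ is dropped this condition becomes $R=R_A$. Restricted focusing, for uniform displacements of round spheres, is the statement that $S'=0$ implies $S''\le0$.

\section{Entropy of the radiation on the light cone}

Expand the field $F_{ua}$ on the cone in orthonormal real vector harmonics of the unit sphere. The coefficients $J_B(u)$ are independent chiral currents of unit central charge, with vacuum two-point function $-1/[4\pi(u_1-u_2)^2]$. There are $2N(2\ell+1)$ of them for each $\ell\ge1$, and their restrictions to $(-\infty,u)$ generate the observables inside the sphere \cite{wall,ctt}.

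The classical field shifts $J_B$ by $j_B(u)$. We regard $j_B(u)$ as a vector in the complex Hilbert space $\mathcal H$ of random variables spanned by the field, and write $\|j\|^2=\sum_B\mathbb E j_B^2$. The modular energy is \cite{ctt}
\begin{equation}\label{K}
K=2\pi\int_{-\infty}^u(u-y)\|j(y)\|^2dy,\qquad K''=2\pi\|j\|^2=8\pi^2r^6a^4h_r .
\end{equation}
By isotropy different values of $\ell$ are uncorrelated, and hence independent. So $K$, $S_{\rm rel}$ and $s_r$ are sums over $\ell$.

We first derive a formula for the entropy flux $s_r'$. A single shifted state $\omega_j$ has relative entropy $2\pi\int_{-\infty}^u(u-y)\sum_Bj_B^2\,dy$ with respect to the vacuum \cite{longo}. Donald's identity \cite{op} therefore gives $s_r=\mathbb E\,S(\omega_j\|\omega)$, where $\omega$ is the averaged state. By monotone convergence of relative entropy \cite{op}, this is the limit of the same quantity on an increasing dense family of finite-mode subalgebras. On each of these it equals the entropy of $\omega$ minus that of the vacuum.

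A finite-mode Gaussian state with two-point matrix $V+i\Sigma$ has entropy
\begin{equation}\label{logdet}
\frac14\int_{-1}^1\ln\det(V+i\lambda\Sigma)\,d\lambda+\text{const}.
\end{equation}
This representation appears in \cite{rub}. It follows by integrating each normal mode and comparing with the usual formula \cite{hw}. For the vacuum, $V+i\lambda\Sigma$ is the Hermitian form
\begin{equation}\label{W}
W_\lambda(f)=\sum_B\int\frac{dq}{8\pi}\,(|q|+\lambda q)\,|\hat f_B(q)|^2,\qquad \hat f_B(q)=\int f_B(y)e^{iqy}dy ,
\end{equation}
up to an irrelevant sign of $\lambda$. Averaging adds the form $\|j(f)\|^2$, where $j(f)=\sum_B\int f_Bj_B\,dy$. Monotone convergence now gives
\begin{equation}\label{sr}
s_r=\frac14\int_{-1}^1\ln\det(1+M_\lambda)\,d\lambda,\qquad
\langle\psi,M_\lambda\psi\rangle=\sup_f\frac{|\langle\psi,j(f)\rangle|^2}{W_\lambda(f)} .
\end{equation}
Here $M_\lambda$ acts on $\mathcal H$, and $f$ runs over test functions supported in $(-\infty,u)$.

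The operator $M_\lambda$ can be found by Wiener--Hopf factorization. Put $\lambda=\tanh\pi\nu$ and
\begin{equation}
f(y)=\frac{1}{\Gamma(\frac12-i\nu)}\int_0^\infty g(y+x)\,x^{-1/2-i\nu}dx .
\end{equation}
Then $\hat g=(iq)^{1/2-i\nu}\hat f$, so that $W_\lambda(f)=\|g\|_{L^2}^2/(4\cosh\pi\nu)$. The multiplier is an outer function in the lower half plane. The functions $g$ therefore form a dense subspace of $L^2(-\infty,u)$. Using $|\Gamma(\frac12-i\nu)|^2=\pi/\cosh\pi\nu$, we get
\begin{equation}\label{M}
M_\lambda=\frac{4\cosh^2\pi\nu}{\pi}\sum_B\int_{-\infty}^u|\tilde j_{B\nu}(y)\rangle\langle\tilde j_{B\nu}(y)|\,dy,\qquad
\tilde j_{B\nu}(y)=\int_0^\infty j_B(y-x)\,x^{-1/2-i\nu}dx .
\end{equation}
The Mellin--Plancherel theorem gives $\int\|\tilde j_\nu(u)\|^2d\nu=K'$, and hence $K=\frac14\int{\rm Tr}M_\lambda\,d\lambda$. Differentiating (\ref{sr}), we obtain
\begin{equation}\label{flux}
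s_r'=\int_{-\infty}^\infty d\nu\sum_B\big\langle\tilde j_{B\nu}(u),(1+M_\lambda)^{-1}\tilde j_{B\nu}(u)\big\rangle ,\qquad 0<s_r'\le K' .
\end{equation}
This is an analogue of Duncan's relation between information and causal estimation error \cite{duncan}. The same formula holds for any set of multipoles.

Equation (\ref{flux}) also settles the question of regularity. The $u$-derivative of the integrand has one term containing $\partial_u\tilde j$, whose $\nu$-integral is locally bounded by Plancherel's theorem. The other term comes from $\partial_uM_\lambda\ge0$ and has a fixed sign. By Tonelli's theorem $s_r'$ is locally absolutely continuous. All inequalities for second derivatives below hold almost everywhere.

Next we recall the two-dimensional inequality that we need. The QNEC states that the relative entropy of a half-line is convex in its endpoint, for states of finite null energy and finite relative entropy \cite{qnec}. It applies here because $j$ can be cut off smoothly beyond the spheres under consideration. For a system of $n$ currents it has the stronger form \cite{wall2,amm}
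\begin{equation}\label{wall}
K''-s_r''\ge\frac6n\,s_r'^{\,2},
\end{equation}
where $K$ and $s_r$ refer to those currents alone. To check the normalization, transform the state by a compactly supported diffeomorphism $\phi$. Then $K''$ becomes $\phi'^2K''(\phi)-\frac n{12}\{\phi,u\}$, with $\{\phi,u\}$ the Schwarzian derivative, and $s_r$ becomes $s_r(\phi)-\frac n{12}\ln\phi'$ \cite{hlw}. At a point with $\phi=u$, $\phi'=1$ and $\phi''=b$, the QNEC for the new state reads $K''-s_r''-bs_r'+nb^2/24\ge0$. Minimizing over $b$ gives (\ref{wall}).

We now bound the energy in high multipoles. Let $\xi_a\in\mathcal H$ be the classical field at a point $X$ of the cone, contracted with $\partial_\chi-\partial_\eta$ and with a transverse unit vector of the static metric. Then $j_a=r^3\xi_a$. Sums over $a$ and over the $N$ fields are understood in norms. The norm $\|\xi\|$ is independent of $X$, and by isotropy the frequency distribution of $\xi$ is the energy spectrum.

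The spatial isometries act unitarily on $\mathcal H$ and commute with the frequency $p$. Let $P_i$ and $I_i$ generate translations and rotations at $X$. The Casimir operator $P^2+kI^2$ acts as the Hodge Laplacian, which equals $p^2$ by Maxwell's equations. On vectors of frequency $p$ and spin at most $b\ge1$ about $X$, we thus have $\|I_i\|\le b$ and $\|P_i\|\le p+2|k|b$. Each $P_i$ raises the spin by at most one.

The rotations about the observer are generated by
\[
L_1=r_\chi I_1\pm rP_2,\qquad L_2=r_\chi I_2\mp rP_1,\qquad L_3=I_3 .
\]
Since $r_\chi\le1+|k|r$, each has norm at most $rp+b(1+3|k|r)$ on these vectors. The vector $\xi$ has spin one about $X$. Expand $(L^2)^m$ into $3^m$ products of $2m$ generators, and let half of each product act to either side. With (\ref{mom}) and Minkowski's inequality, this gives
\begin{equation}\label{cas}
\frac{\langle\xi,(L^2)^m\xi\rangle}{\|\xi\|^2}\le3^m\left\langle[rp+m(1+3\kappa r)]^{2m}\right\rangle\le(3m^2z^2)^m,\qquad z\equiv1+5\kappa r .
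\end{equation}
The component of $\xi$ with $L^2=\ell(\ell+1)$ is the $\ell$-th multipole of the field. By Markov's inequality, the multipoles with $\ell>\ell_0\equiv\lceil3mz\rceil$ carry at most a fraction $3^{-m}$ of $K''$. The same holds nearer the tip, where $z$ is smaller. Integrating, and applying (\ref{flux}) to these multipoles, we find
\begin{equation}\label{tail}
s_>'\le K_>'\le3^{-m}K' ,
\end{equation}
where the subscript denotes the sum over $\ell>\ell_0$.

To compare this with the total flux we need a lower bound on $s_r'$. From (\ref{W}), $(1-|\lambda|)W_0\le W_\lambda\le2W_0$. The upper bound gives ${\rm Tr}M_0\le4K$. The lower bound then gives $\|M_\lambda\|\le4K/(1-|\lambda|)\le8K\cosh^2\pi\nu$. So (\ref{flux}) implies
\begin{equation}\label{Y}
s_r'\ge\frac{Y}{1+8K},\qquad Y\equiv\int\frac{\|\tilde j_\nu(u)\|^2}{\cosh^2\pi\nu}\,d\nu .
\end{equation}

Moving $X$ along the cone combines a space translation with a time translation. Hence
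\[
\|d\xi/d\chi\|\le\langle(2p+2|k|)^2\rangle^{1/2}\|\xi\|\le6\kappa\|\xi\| .
\]
It follows that $\|j'\|\le(3r_\chi+6\kappa r)\,r\|j\|\le3zr\|j\|$. Since $z$, $r$ and $\|j\|$ all increase with $u$,
\begin{equation}\label{lip}
\|j(u-x)-j(u)\|\le3zrx\,\|j(u)\|,\qquad x>0 .
\end{equation}
Take the test function $w(x)=x^{-1/2}\exp[-\frac12\ln^2(x/x_0)]$ with $x_0=1/(6ezr)$. It satisfies $\int w\,dx=e^{1/8}\sqrt{2\pi x_0}$ and $\int xw\,dx=ex_0\int w\,dx$. Its Mellin transform has $|\tilde w_\nu|^2=2\pi e^{-\nu^2}$. We estimate its overlap with $j$ from below by (\ref{lip}), and from above by the Parseval and Cauchy--Schwarz relations:
\begin{equation}
\frac{x_0K''}{4}\le\left\|\int_0^\infty j(u-x)w(x)dx\right\|^2\le\frac{Y}{2\pi}\int e^{-\nu^2}\cosh^2\pi\nu\,d\nu=\frac{1+e^{\pi^2}}{4\sqrt\pi}\,Y .
\end{equation}
Thus $Y\ge K''/(2\times10^5zr)$. Also $K'=K''r^{-6}\int_0^\chi r^4d\chi\le2K''/r$, because $\chi\le2r$. Therefore
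\begin{equation}\label{low}
s_r'\ge\frac{K'}{4\times10^5\,z(1+8K)} .
\end{equation}

Finally, define
\begin{equation}\label{nr}
\mu=15+\ln[z(1+8K)],\qquad n_r=60N\mu^2z^2 ,
\end{equation}
and choose $m=\lfloor\mu\rfloor$. Then $3^{-m}\le10^{-6}/[z(1+8K)]$, so (\ref{tail}) and (\ref{low}) give $s_>'\le\frac25s_r'$. The multipoles with $\ell\le\ell_0$ therefore carry at least $\frac35s_r'$. They contain
\[
2N\ell_0(\ell_0+2)\le2N(3\mu z+2)^2\le20N\mu^2z^2
\]
currents. We apply (\ref{wall}) to them and the ordinary QNEC to the rest. Since $(3/5)^2>1/3$, the sum is
\begin{equation}\label{main1}
K''-s_r''\ge\frac{6}{n_r}\,s_r'^{\,2}.
\end{equation}
This is the strengthened QNEC. It holds on the whole cone, for every curvature, and with no assumption that the wavelengths are short compared with the sphere.

\section{First law of thermodynamics on the quantum apparent horizon}

Along a cone, $R'=Rr(r_\chi-HR)$. A second differentiation, using $r_{\chi\chi}=-kr$, gives the Raychaudhuri equation in the form
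\begin{equation}\label{ray}
\left(\frac1R\right)''=r^2R\left(\frac k{a^2}-\dot H\right)\ge0 .
\end{equation}
As a function of $1/R$, the entropy $S_0$ has first derivative $-2\pi R^3(1-\delta)/G$ and second derivative $2\pi R^4(3-\delta)/G$. For $\delta<1$, eqs.~(\ref{hdot}) and (\ref{ray}) then give the identity
\begin{equation}\label{S0}
S_0''=-\gamma E+\frac{6}{n_*}\,S_0'^{\,2},
\end{equation}
where
\begin{equation}\label{defs}
E=K''+D,\qquad D=8\pi^2r^6a^4h_d,\qquad \gamma=\frac{1-\delta}{1-\delta_A},\qquad n_*=\frac AG\,\frac{(1-\delta)^2}{1-\delta/3}.
\end{equation}
The last term of (\ref{S0}) vanishes on the classical apparent horizon. On the quantum one it equals $6s'^{\,2}/n_*$, and it is the term that the ordinary QNEC cannot control.

Now move along the quantum apparent horizon. There $S'=0$, so $dS=\partial_vS\,dv$ with the derivative taken at fixed $u$. Since $s_r$ does not depend on $v$,
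\begin{equation}\label{first}
\frac{dS}{dv}=\frac{2\pi R^2}{G}(1-\delta)\,aH+4\pi\int_0^\chi\sigma_\eta(v-\chi_1)\,r(\chi_1)^2d\chi_1 .
\end{equation}
The second term is the entropy produced in the dark sector.

Equation (\ref{first}) is the exact form of the first law. To see this, drop $s$ and the anomaly, so that the horizon is at $r_\chi=aHr$. Differentiating this condition gives $a\,dv=4\pi GR_A^2(h_r+h_d)\,dt$, and (\ref{first}) becomes
\begin{equation}
\frac{dS}{2\pi R_A}=4\pi R_A^3(h_r+h_d)H\,dt .
\end{equation}
This is the Clausius relation of \cite{ck}, which is also the one used in \cite{lhd}.

\section{Generalized second law of thermodynamics on the quantum apparent horizon}

The right side of (\ref{first}) is positive, but this does not yet prove the GSL. The horizon might turn back in $v$ and meet the same cone twice, and its entropy would then fall along one branch. Restricted focusing excludes this \cite{be,rqfc}.

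We first treat the dark entropy, in the spirit of the gradient conditions of \cite{bfm}. From (\ref{sd}), $s_d'=4\pi\sigma r^4$ and $s_d''=16\pi\sigma r^5r_\chi-4\pi\sigma_\eta r^6$. If $\sigma>0$, then $D=8\pi^2\sigma r^5T_dR$. Provided that
\begin{equation}\label{adm1}
T_dR>\frac{2r_\chi}{\pi},
\end{equation}
we obtain
\begin{equation}\label{dark}
D-s_d''\ge\frac6{n_d}\,s_d'^{\,2},\qquad n_d\equiv\frac{12\sigma r^3}{T_dR-2r_\chi/\pi}.
\end{equation}
If $\sigma\equiv0$ we put $n_d=0$, omit (\ref{adm1}), and use $D\ge0$.

Call a sphere \emph{admissible} if $\delta<1$, condition (\ref{adm1}) holds, and
\begin{equation}\label{adm2}
n\equiv n_r+n_d<n_* .
\end{equation}
Let $\mathcal D$ be an open set of admissible spheres in the $(v,u)$ plane that meets each cone in an interval. We add (\ref{main1}), (\ref{S0}) and (\ref{dark}), and use $s_r'^{\,2}/n_r+s_d'^{\,2}/n_d\ge s'^{\,2}/n$. This gives, in $\mathcal D$,
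\begin{equation}\label{focus}
S''\le-(\gamma-1)E-\frac6n\,s'^{\,2}+\frac6{n_*}\,S_0'^{\,2}.
\end{equation}

On a quantum marginal sphere, $S_0'=-s'<0$ by (\ref{flux}). Hence $HR>r_\chi>0$, and
\begin{equation}\label{outside}
\frac{R^2}{R_A^2}=1+H^2R^2-r_\chi^2>1 .
\end{equation}
The quantum horizon thus lies outside the classical one, and $\gamma\ge1$ there. The right side of (\ref{focus}) is then at most
\begin{equation}\label{neg}
-6s'^{\,2}\left(\frac1n-\frac1{n_*}\right)<0 .
\end{equation}
This proves restricted focusing.

The right side of (\ref{focus}) is continuous, so $S''$ is bounded above by a negative constant near each marginal sphere. Every zero of $S'$ in $\mathcal D$ is therefore a crossing from positive to negative values, and each cone has at most one. Moreover $S'$ is smooth in $v$, because $s_r$ does not depend on $v$. The zero therefore persists on neighbouring cones, and its position $u_Q(v)$ is locally Lipschitz. Since $S$ is continuously differentiable and $S'(v,u_Q)=0$, the function $S(v,u_Q(v))$ is differentiable, with derivative (\ref{first}).

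It remains to say when the horizon exists. We first note a bound on the entropy flux of Pendry's type \cite{pendry},
\begin{equation}\label{pend}
s'^{\,2}\le\frac{nE}{6}.
\end{equation}
Indeed, $(n_rK''/6)^{1/2}$ is nondecreasing in $u$, and $s_r'$ tends to zero at the tip. By (\ref{main1}), $s_r'$ decreases wherever it exceeds this function, so it never exceeds it. The definition of $n_d$ gives $s_d'^{\,2}\le n_dD/6$. The Cauchy--Schwarz inequality then gives (\ref{pend}).

Suppose a cone meets the classical apparent horizon at $u_A$. Suppose also that a segment $[u_A,u_1]$ lies in $\mathcal D$ and satisfies
\begin{equation}\label{exist}
n\le\frac{n_*}{2}\ \ \text{on }[u_A,u_1],\qquad \int_{u_A}^{u_1}E\,du\ge\left(\frac{2nE}{3}\right)^{1/2}\bigg|_{u_1}.
\end{equation}
At $u_A$ we have $S'=s'>0$. Assume that $S'>0$ on the whole segment. By (\ref{ray}), $R'\le0$ there, so $\gamma\ge1$ and $0\le-S_0'<s'$. Equations (\ref{S0}) and (\ref{pend}) give $S_0''\le-E/2$. Hence $s'(u_1)>\frac12\int E\,du\ge(nE/6)^{1/2}$, which contradicts (\ref{pend}). So $S'$ vanishes on the segment. We have proved the following result.

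\medskip
\noindent\emph{Consider the model of section II, with any curvature and any interaction obeying (\ref{nec}).}

\noindent\emph{(i) Restricted focusing holds strictly on every quantum marginal sphere in $\mathcal D$. Each past light cone has at most one such sphere in $\mathcal D$, and it maximizes $S$ on that part of the cone.}

\noindent\emph{(ii) Such a sphere exists on every cone that satisfies (\ref{exist}).}

\noindent\emph{(iii) Each connected component of the quantum apparent horizon in $\mathcal D$ is a graph over $v$. Along it the generalized entropy strictly increases, at the rate (\ref{first}).}
\medskip

Part (i) also gives the quantum Bousso bound \cite{strom} on these cones. For $u_Q\le u_1<u_2$ in $\mathcal D$,
\begin{equation}
s(u_2)-s(u_1)<S_0(u_1)-S_0(u_2).
\end{equation}

The admissibility conditions are mild. For blackbody radiation in a flat universe, $z=1+20TR$ and $K=8\pi^4N(TR)^4/225$. When $TR\gg1$ and $\delta\ll1$, the condition $n_r<n_*$ becomes approximately
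\begin{equation}
T<\frac{1}{44\,\mu\sqrt{NG}} .
\end{equation}
For $N=1$ and $TR\le10^{30}$, which covers the microwave background on the scale of our horizon, one has $\mu<370$. Temperatures up to $10^{14}$~GeV are then allowed. If $n$ and $E$ are treated as constant on the segment, (\ref{exist}) places the quantum horizon within a distance of about $15\mu/T$ of the classical one when radiation dominates.

The conditions on the dark sector cannot be weakened. The proof also covers the radiation-free model of \cite{lhd}, with $N=\alpha=n_r=0$ and $\sigma>0$. If $\sigma$ is constant, then on a marginal sphere we have exactly
\begin{equation}
S''=-8\pi^2\sigma r^5\left(T_dR-\frac{2r_\chi}{\pi}\right)+\frac{6G}{A}\,s_d'^{\,2}.
\end{equation}
In this case (\ref{adm1}) and (\ref{adm2}) are necessary as well as sufficient for strict focusing. For $k=0$, the first says that $T_d$ exceeds four times the horizon temperature $1/2\pi R$.

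\section{Conclusion}

We have studied the first and second laws for interacting dark components, HDE among them, together with quantized radiation. The equal-temperature hypothesis and the limiting equations of state of \cite{lhd} are not needed. The GSL follows from the strengthened QNEC (\ref{main1}) and the semiclassical Friedmann equation, at finite $G$ and arbitrarily far from de Sitter space. In these universes, restricted focusing for round spheres and the conjecture of \cite{be} hold whenever the number of channels carrying entropy is less than $n_*\simeq A/G$.

The result concerns the quantum apparent horizon, which lies outside the classical one, and the entropy (\ref{S}). We have treated uniform displacements of round spheres, stationary Gaussian radiation, and a fluid dark sector with $h_d\ge0$. Graviton fluctuations are omitted, as is appropriate at large $N$. So are the corrections to the entropy from additional matter--gravity couplings discussed in \cite{st}. Restricted focusing for general shapes and general states remains open.

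\end{document}
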